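\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cinf}{\hat{\mathbb C}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Higher Bers Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Buss used M\"obius covariant differential operators, in particular the higher Schwarzian derivatives, to map the Teichm\"uller space of a Fuchsian group $G$ holomorphically into Banach spaces of bounded $m$-differentials. He asked whether these higher Bers maps are embeddings.

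We answer this question for all Fuchsian groups and all scale invariant operators of his class. For $m\geq3$, the induced map of a non-trivial Teichm\"uller space is a holomorphic embedding iff the operator has a non-zero linear term and $G$ is of first kind. In that case a bounded linear operator carries it to the Bers embedding. For non-elementary groups of second kind, operators with a linear term still give injective maps with everywhere injective differential, but the inverse is never continuous.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Schwarzian derivative identifies the Teichm\"uller space of a Fuchsian group $G$ with a domain $T(G)$ in the space $B_2(\D,G)$ of bounded quadratic differentials. In \cite{Buss}, Buss replaced the Schwarzian by an operator $Q[f]$ which is a polynomial in $f'',\ldots,f^{(N)}$ and $1/f'$ and satisfies
\begin{equation}\label{cov}
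Q[f\circ g]=(Q[f]\circ g)(g')^m\qquad\forall g\in\mathrm{PSL}(2,\C)\;.
\end{equation}
His main theorem asserts that applying $Q$ to normalized schlicht functions gives a holomorphic map $\beta^Q$ of Teichm\"uller space into the space $B_m(\D)$ of bounded $m$-differentials. The principal examples are the higher Schwarzians $\sigma^A_n$ and $\sigma^B_n$, which yield the \emph{higher Bers maps}. The main problem left open in \cite{Buss} (Question 2 there) is whether these are embeddings.

We call such a $Q$ \emph{admissible} of weight $m$ if in addition $Q[cf]=Q[f]$ for $c\in\C^*$, and we write $c_Q$ for the coefficient of $f^{(m+1)}/f'$ in $Q[f]$. We normalize schlicht functions by sending a fixed boundary point to $\infty$. One may also use the normalization $f''(0)=0$ of \cite{Buss}, on the open set where it produces bounded functions, and we treat both choices together. Without such precautions $\beta^Q$ need not take values in $B_m(\D)$, see Section \ref{necessity}. Our main result is the following.

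\begin{thm}\label{main}
Let $Q$ be admissible of weight $m\geq3$, and let $G$ be a Fuchsian group for which $T(G)$ is not a point. Then $\beta^Q$ is a holomorphic embedding iff $c_Q\neq0$ and $G$ is of first kind. More precisely, for $c_Q\neq0$ the following holds.
\begin{enumerate}
\item If $G$ is of first kind, there is a bounded linear operator $\cL:B_m(\D)\to B_2(\D,G)$, depending only on $G$ and $m$, with $\cL\beta^Q(\phi)=c_Q\,\phi$. The map $\beta^Q$ is biholomorphic onto a split complex submanifold, and for all $\phi,\psi$
$$\|\beta^Q(\phi)-\beta^Q(\psi)\|_{B_m}\geq\frac{(m+1)!}{6}\,|c_Q|\,\|\phi-\psi\|_{B_2}\;.$$
\item If $G$ is non-elementary, then $\beta^Q$ is injective, and so is its differential at every point.
\item If $G$ is of second kind, then $\beta^Q$ is not a homeomorphism onto its image, and at some point its differential is not bounded below.
\end{enumerate}
\end{thm}

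Here `first kind' means that the limit set is the whole circle, and all other groups are of second kind. We allow torsion and infinitely many generators. Since $c_Q=1$ for $\sigma_n^A$ and $c_Q=n-2$ for $\sigma_n^B$, all higher Bers maps are embeddings for all groups of first kind.

The closest earlier results are those of \cite[Sect.~4.2, 4.3]{Buss}. They concern the differential at the origin and, for groups of first kind, the fibre over the origin. Later, holomorphy of higher Bers maps was established on the BMO and Weil--Petersson Teichm\"uller spaces by Tang and Jin \cite{TJ1,TJ2}, and on Morrey type spaces by Hu, Liu, Qi and Shi \cite{HLQS}. We know of no earlier injectivity result away from the origin. The obstacle noted in \cite{Buss} is the lack of a chain rule, which prevents a change of base point. We keep the base point fixed and study how $Q[f]$ depends on the pole of $f$.

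Section \ref{background} collects background material. Section \ref{operators} describes the admissible operators and this dependence on the pole (Lemma \ref{pole}). Parts (1) and (2) of the theorem are proved in Section \ref{positive}, and part (3) in Section \ref{negative}. The last section contains examples and questions.

\section{Teichm\"uller Spaces and Normalizations}\label{background}
\subsection{Notation and Classical Facts}
Let $\D$ be the unit disc, $\HH$ the upper half-plane, and $\D^c,\HH^c$ the interiors of their complements in $\cinf$. The Poincar\'e density $\lambda$ is $(1-|z|^2)^{-1}$ on $\D$ and $(2\im z)^{-1}$ on $\HH$. On either domain, $B_m$ is the space of holomorphic $\varphi$ with $\|\varphi\|_{B_m}=\sup\lambda^{-m}|\varphi|<\infty$. M\"obius maps between these domains act isometrically by $g^*\varphi=(\varphi\circ g)(g')^m$, and $B_m(\D,G)$ is the subspace fixed by $G$.

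Let $\cF(G)$ be the set of quasiconformal homeomorphisms $f$ of $\cinf$ which are conformal in $\D$ and for which $\chi_f(g):=fgf^{-1}$ is a M\"obius transformation for all $g\in G$. The last condition says that the dilatation of $f$ is $G$-invariant. Differential operators are always applied to $f|_\D$. We call $\xi_f:=f^{-1}(\infty)$ the \emph{pole} of $f$. With $S_f=(f''/f')'-\frac12(f''/f')^2$, we identify Teichm\"uller space with
$$T(G)=\{S_f:\ f\in\cF(G)\}\subset B_2(\D,G)\;.$$
We use the following classical facts.
\begin{itemize}
\item[(F1)] Normalized solutions of the Beltrami equation depend holomorphically on the dilatation \cite{AB}. The set $T(G)$ is a domain in $B_2(\D,G)$, and the map sending the dilatation of $f\in\cF(G)$ to $S_f$ has local holomorphic sections \cite{Nag}.
\item[(F2)] A sequence of $K$-quasiconformal homeomorphisms of $\cinf$ sending three uniformly separated points to three given points has a subsequence converging, uniformly in the spherical metric, to a quasiconformal map. Such a sequence is uniformly absolutely continuous for spherical area. If the dilatations converge a.e., their limit is the dilatation of the limit map \cite{LV}.
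\item[(F3)] There is a linear projection of norm at most $3$ from the measurable $G$-automorphic quadratic differentials with $\lambda^{-2}\varphi\in L^\infty$ onto $B_2(\D,G)$ \cite[Ch.~III]{Kra}.
\item[(F4)] If $G$ is of first kind, the pairs of attracting and repelling fixed points of its hyperbolic elements are dense in $\partial\D\times\partial\D$ \cite[Sect.~5.3]{Bea}.
\end{itemize}
We also need a well-known extension criterion.

\begin{lemma}\label{lip}
If $B$ is holomorphic on a convex domain $D$ and $|B'-1|\leq\frac12$, then $B$ extends to a quasiconformal homeomorphism of $\cinf$ fixing $\infty$.
\end{lemma}
\begin{proof}
The map $B-\mathrm{id}$ is $\frac12$-Lipschitz on $\overline D$. Composing with the nearest point projection extends it to $\C$ with the same constant. Adding the identity gives an orientation-preserving bi-Lipschitz homeomorphism of $\C$.
\end{proof}

\subsection{Two Normalizations}
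The Schwarzian determines $f|_{\overline\D}$ up to postcomposition with a M\"obius transformation. Fix any $\zeta_0\in\partial\D$.

\begin{dfn}
For $\phi\in T(G)$, let $f_\phi\in\cF(G)$ have Schwarzian $\phi$ and satisfy $f_\phi(0)=0$, $f'_\phi(0)=1$ and one of the following conditions.
\begin{itemize}
\item The \underline{boundary normalization} $f_\phi(\zeta_0)=\infty$. Here we put $\Omega(G):=T(G)$.
\item The \underline{1-point normalization} $f''_\phi(0)=0$. Here $\Omega(G)$ is the set of $\phi$ for which $f_\phi(\D)$ is bounded, i.e., the pole lies in $\D^c$.
\end{itemize}
\end{dfn}

In both cases $f_\phi$ arises from a three-point normalized solution with pole $\zeta_0$ by a M\"obius transformation depending holomorphically on the $2$-jet at $0$. So (F1) and (F2) give holomorphic and uniformly continuous dependence on the dilatation for these normalizations too. In particular, $\Omega(G)$ is an open set containing the origin.

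\section{Admissible Operators}\label{operators}
\subsection{Structure and Holomorphy}
The higher Schwarzians \cite{Sch,Ber,GP} are given for $n\geq3$ by
\begin{gather*}
\sigma^A_3[f]=S_f\;,\qquad\sigma^A_{n+1}[f]=\sigma^A_n[f]'-(n-1)\frac{f''}{f'}\sigma^A_n[f]\;,\\
\sigma^B_n[f]=-2(f')^{\frac n2-1}\frac{d^{n-1}}{dz^{n-1}}(f')^{1-\frac n2}\;.
\end{gather*}
Both are scale invariant and satisfy \eqref{cov} with $m=n-1$, see \cite[Sect.~4.1]{Buss}. We abbreviate $\sigma_n:=\sigma^A_n$. Note that admissible operators are invariant under all affine postcompositions. The next lemma belongs to the classification of covariant operators by Gustafsson and Peetre \cite{GP}; we include the short proof.

\begin{lemma}\label{structure}
Give $\sigma_n$ the weight $n-1$. An admissible operator of weight $m\geq2$ is a weighted homogeneous polynomial of weight $m$,
$$Q=\Pi(\sigma_3,\ldots,\sigma_{m+1})=c_Q\,\sigma_{m+1}+\Pi_0(\sigma_3,\ldots,\sigma_{m-1})\;,$$
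where every monomial of $\Pi_0$ has at least two factors.
\end{lemma}
\begin{proof}
The operator $\sigma_n[f]$ is $f^{(n)}/f'$ plus a polynomial in the $f^{(j)}/f'$ with $j<n$. Hence on germs with $f'(0)=1$, $f''(0)=0$ the numbers $\sigma_n[f](0)$ are independent polynomial coordinates, and $Q[f](0)$ is a polynomial $\Pi$ in them. Every locally injective germ takes this form after precomposition with a M\"obius transformation. Thus \eqref{cov} gives
$$Q[f]=(f')^m\,\Pi\big(\sigma_3[f]/(f')^2,\ \sigma_4[f]/(f')^3,\ldots\big)\;.$$
Scale invariance forces $\Pi$ to be homogeneous of weight $m$.
\end{proof}

The following is the main theorem of \cite{Buss}, in the form in which we use it.

\begin{prop}\label{hol}
For admissible $Q$ of weight $m\geq 2$, the map $\beta^Q:\Omega(G)\to B_m(\D)$, $\phi\mapsto Q[f_\phi]$, is bounded and holomorphic. If $c_Q=0$, then $D_0\beta^Q=0$.
\end{prop}
\begin{proof}
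By affine invariance and compactness of the class of normalized schlicht functions, $|Q[f](0)|\leq C$ for all injective holomorphic $f:\D\to\C$. Applying \eqref{cov} to disc automorphisms gives $\|Q[f]\|_{B_m}\leq C$. If $\phi+t\psi\in\Omega(G)$ for $|t|\leq r$, then $Q[f_{\phi+t\psi}](z)$ is holomorphic in $(t,z)$ by (F1). By Cauchy's estimate, its $j$-th Taylor coefficient in $t$ has $B_m$-norm at most $Cr^{-j}$. So $\beta^Q$ is bounded and holomorphic on complex lines, hence holomorphic. Finally, all $\sigma_n$ vanish on the M\"obius transformation $f_0$, so $\Pi_0$ does not contribute to $D_0\beta^Q$.
\end{proof}

In particular, the equivalence in Theorem \ref{main} follows from parts (1) and (3). From now on $m\geq3$ and
$$\kappa:=(m+1)!/6\;.$$

\subsection{Dependence on the Pole}
\begin{lemma}\label{pole}
Let $Q$ be admissible of weight $m$. There are polynomials $r_j[f]$ in $f''/f'$ and its derivatives, with
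$$r_0[f]=Q[f]\;,\qquad r_{m-2}[f]=\kappa\,c_Q\,S_f\;,$$
such that for every locally injective meromorphic $f$ and every M\"obius transformation $M$ with $M(a)=\infty$,
$$Q[M\circ f](z)=R_f(z,a):=\sum_{j=0}^{m-2}r_j[f](z)\left(\frac{f'(z)}{f(z)-a}\right)^j\;.$$
For $a=\infty$ the fraction is read as $0$.
\end{lemma}
\begin{proof}
By affine invariance it suffices to treat $F=1/(f-a)$. Put $P=f''/f'$ and $u=f'/(f-a)$. Then $F''/F'=P-2u$ and $u'=Pu-u^2$. We have $\sigma_3[F]=S_f$ and
$$\sigma_{n+1}[F]=\sigma_n[F]'-(n-1)(P-2u)\,\sigma_n[F]\;.$$
By induction, $\sigma_n[F]$ is a polynomial in $u$ of degree at most $n-3$ with constant term $\sigma_n[f]$. In passing from $n$ to $n+1$, the top coefficient is multiplied by $-(n-3)+2(n-1)=n+1$. It therefore equals $\frac{n!}6S_f$. A monomial of $\Pi_0$ has degree at most $m-4$ in $u$, so Lemma \ref{structure} finishes the proof.
\end{proof}

Thus for $f(z)\neq\infty$, the function $R_f(z,\cdot)$ is rational and its only possible pole is $f(z)$. If $f\circ g=\chi_f(g)\circ f$ with M\"obius transformations $\chi_f(g)$, then \eqref{cov} gives the identity on which Section \ref{positive} rests:
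\begin{equation}\label{key}
g^*Q[f]=R_f\big(\,\cdot\,,\chi_f(g)^{-1}(\infty)\big)\qquad\forall g\in G\;.
\end{equation}
For $f\in\cF(G)$ we have $\chi_f(g)^{-1}(\infty)=f(g^{-1}\xi_f)$.

\subsection{On the Hypotheses}\label{necessity}
In \cite[Thm.~3.1]{Buss}, the 1-point normalization is used on all of $T(G)$ and scale invariance is not assumed. Both points need a correction.

First, 1-point normalized functions can have a pole in $\D$. The function
$$f(z)=\frac{z(4-2z)}{4-2z-3z^2}=z+\tfrac34z^3+\ldots$$
is injective in $\D$, because its deck involution $z\mapsto(2-z)/(1-2z)$ exchanges $\D$ and $\D^c$. It has a pole at $(\sqrt{13}-1)/3<0.9$. So $f(0.9z)/0.9$ represents a point of the universal Teichm\"uller space $T(1)$ and has a pole in $\D$. The Schwarzian of a quadratic rational map has no zeros in $\C$. By Lemma \ref{pole}, every $Q$ with $c_Q\neq0$ therefore produces a pole of order $m-2$.

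Second, $Q[f]=S_f^2/f'$ satisfies \eqref{cov} with $m=3$. For the bounded lens map $f=2\tanh(\frac12\operatorname{artanh}z)$ it grows like $(1-z)^{-7/2}$, so $Q[f]\notin B_3(\D)$.

With the boundary normalization, scale invariance is in fact \emph{necessary} for an operator of Buss's class to map $T(1)$ into $B_m$. To see this, pass to $\HH$ with $\zeta_0=\infty$, and write $Q=\sum_kQ_k$ with $Q_k[cf]=c^kQ_k[f]$. Let $f(z)=z\exp\psi(\log z)$, where $\psi$ is a small trigonometric polynomial of period $1$. By Lemma \ref{lip}, some $af+b$ is a normalized representative of a point of $T(1)$. Since $f(ez)=ef(z)$, the sequence
$$e^{jm}Q[af](e^ji)=\sum_ke^{jk}a^kQ_k[f](i)\;,\qquad j\in\mathbb Z\;,$$
must be bounded. Hence $Q_k[f](i)=0$ for $k\neq0$. The $N$-jets at $i$ of these $f$ fill an open set, so $Q=Q_0$.

\section{Embedding and Injectivity Theorems}\label{positive}
\subsection{Groups of First Kind: A Linear Left Inverse}
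The next theorem involves no normalization at all.

\begin{thm}\label{left}
Let $G$ be of first kind. There is a linear operator $\cL:B_m(\D)\to B_2(\D,G)$ of norm at most $3/\kappa$ with the following property. If $Q$ is admissible of weight $m$, $f,h\in\cF(G)$ and $Q[f]-Q[h]\in B_m(\D)$, then
$$\cL\big(Q[f]-Q[h]\big)=c_Q(S_f-S_h)\;,\qquad\|Q[f]-Q[h]\|_{B_m}\geq\kappa|c_Q|\,\|S_f-S_h\|_{B_2}\;.$$
\end{thm}
\begin{proof}
Put
$$b(z,\zeta)=(1-|z|^2)\frac{z-\zeta}{1-\bar z\zeta}\;,\qquad P(z,\zeta)=\frac{1-|z|^2}{|\zeta-z|^2}\;.$$
Let $f\in\cF(G)$ and $z\in\D\setminus\{\xi_f\}$. Since $f$ is injective, Lemma \ref{pole} shows that $\zeta\mapsto b(z,\zeta)^{m-2}R_f(z,f(\zeta))$ is holomorphic in $\D$ and continuous on $\overline\D$. Its value at $\zeta=z$ is $r_{m-2}[f](z)$. Poisson's formula gives
\begin{equation}\label{poisson}
\kappa\,c_Q\,S_f(z)=\int_{\partial\D}P(z,\zeta)\,b(z,\zeta)^{m-2}R_f(z,f(\zeta))\,\frac{|d\zeta|}{2\pi}\;.
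\end{equation}
We now use \eqref{key} to obtain the integrand from $Q[f]$ by linear operations that do not depend on $f$.

Choose pairwise disjoint open discs $D_1,D_2,\ldots$ centred on $\partial\D$. For each $j$ and each $j$-th root of unity $\zeta$, choose $g_{j,\zeta}\in G$ such that $g_{j,\zeta}^{-1}$ maps $\cinf\setminus D_j$ into the disc of radius $1/j$ about $\zeta$. By (F4), a high power of a suitable hyperbolic element does this. A point lies in at most one $D_j$, so
\begin{equation}\label{approx}
\max_{\zeta^j=1}|g_{j,\zeta}^{-1}(\xi)-\zeta|\longrightarrow0\qquad\text{for every }\xi\in\cinf\;.
\end{equation}
For $\varphi\in B_m(\D)$ define
$$\cL_j\varphi(z)=\frac1{\kappa j}\sum_{\zeta^j=1}P(z,\zeta)\,b(z,\zeta)^{m-2}\,(g_{j,\zeta}^*\varphi)(z)\;.$$
Since $|b(z,\zeta)|=\lambda(z)^{-1}$ for $|\zeta|=1$, we have
$$\lambda(z)^{-2}|\cL_j\varphi(z)|\leq\frac{\|\varphi\|_{B_m}}\kappa\cdot\frac1j\sum_{\zeta^j=1}P(z,\zeta)\;,$$
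and the last average tends to $1$. The $g^*\varphi$ are holomorphic and locally uniformly bounded, so the $\cL_j\varphi$ are locally equicontinuous. Let $\cL_\infty\varphi$ be their pointwise limit along a fixed free ultrafilter. This is a continuous function, it depends linearly on $\varphi$, and
\begin{equation}\label{bound}
\sup\lambda^{-2}|\cL_\infty\varphi|\leq\kappa^{-1}\|\varphi\|_{B_m}\;.
\end{equation}

Now let $\varphi=Q[f]-Q[h]$, and let $z$ lie outside the countable set $G\xi_f\cup G\xi_h$. By \eqref{key},
$$(g_{j,\zeta}^*\varphi)(z)=R_f\big(z,f(g_{j,\zeta}^{-1}\xi_f)\big)-R_h\big(z,h(g_{j,\zeta}^{-1}\xi_h)\big)\;.$$
The functions $R_f(z,f(\cdot))$ and $R_h(z,h(\cdot))$ are uniformly continuous near $\partial\D$. By \eqref{approx}, $\kappa\cL_j\varphi(z)$ thus differs by $o(1)$ from a Riemann sum for the difference of the integrals \eqref{poisson} for $f$ and $h$. Hence $\cL_\infty\varphi=c_Q(S_f-S_h)$ at these $z$, and by continuity everywhere. Together with \eqref{bound} this proves the inequality.

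To define $\cL\varphi$ for arbitrary $\varphi$, restrict $\cL_\infty\varphi$ to a measurable fundamental domain, extend it to an automorphic quadratic differential, and apply the projection (F3). These steps leave elements of $B_2(\D,G)$ unchanged.
\end{proof}

\begin{cor}
Part (1) of Theorem \ref{main} holds.
\end{cor}
\begin{proof}
The inequality is contained in Theorem \ref{left}, and taking $h=\mathrm{id}$ gives $\cL\beta^Q(\phi)=c_Q\phi$. Hence $J:=c_Q^{-1}D_0\beta^Q$ is a bounded right inverse of $\cL$, and
$$B_m(\D)\to B_2(\D,G)\oplus\ker\cL\;,\qquad\varphi\mapsto(c_Q^{-1}\cL\varphi,\ \varphi-J\cL\varphi)\;,$$
is an isomorphism. In these coordinates, the first component of $\beta^Q$ is the identity. So $\beta^Q$ parametrizes the graph of a holomorphic map $\Omega(G)\to\ker\cL$.
\end{proof}

\subsection{Infinite Orbits: Injectivity}
For groups of second kind, \eqref{key} no longer gives access to the whole circle. But a rational function is determined by its values on any infinite set, and this suffices for injectivity. The argument applies to arbitrary deformations of $G$, schlicht or not.

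\begin{thm}\label{rigid}
Let $Q$ be admissible with $c_Q\neq0$. Let $f,h$ be locally injective meromorphic functions on $\D$ with $f\circ g=\chi_f(g)\circ f$ and $h\circ g=\chi_h(g)\circ h$ for homomorphisms $\chi_f,\chi_h:G\to\mathrm{PSL}(2,\C)$. Suppose that $S_f\not\equiv0$ and that the $\chi_f(G)$-orbit of $\infty$ is infinite. If $Q[f]=Q[h]$, then $h=M\circ f$ for an affine map $M$.
\end{thm}
\begin{proof}
Put $a_g=\chi_f(g)^{-1}(\infty)$ and $b_g=\chi_h(g)^{-1}(\infty)$. Let $Z$ be the set of $z\in\D$ such that $S_f(z)\neq0$ and $f(z)\neq a_g$, $h(z)\neq b_g$ for all $g$. Its complement is countable. For $z\in Z$ the function $R_f(z,\cdot)$ is non-constant, so the equation
\begin{equation}\label{curve}
R_f(z,a)=R_h(z,b)
\end{equation}
between points of $\cinf$ defines a proper algebraic subset of $\cinf\times\cinf$. By \eqref{key}, it contains all pairs $(a_g,b_g)$. The Zariski closure of these pairs therefore has a component which is an irreducible curve $C$ and contains pairs with infinitely many different $a_g$. Equation \eqref{curve} holds on $C$ for every $z\in Z$.

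The left side of \eqref{curve} is non-constant on $C$. Hence $b$ is non-constant on $C$, and $R_h(z,\cdot)$ is non-constant and so has a pole at $h(z)$. Comparing poles, we find that on $C$
$$a=f(z)\quad\Longleftrightarrow\quad b=h(z)\qquad(z\in Z)\;.$$
Thus the fibre of the first projection $C\to\cinf$ over $f(z)$, and that of the second over $h(z)$, both consist of the single point $(f(z),h(z))$. The sets $f(Z)$ and $h(Z)$ are infinite, so both projections have degree one. Therefore $C$ is the graph of a M\"obius transformation $M$, and $h=M\circ f$.

It follows that $\chi_h=M\chi_fM^{-1}$. Choose $g$ with $(a_g,b_g)\in C$. Then
$$M\chi_f(g)^{-1}(\infty)=b_g=M\chi_f(g)^{-1}M^{-1}(\infty)\;,$$
so $M(\infty)=\infty$.
\end{proof}

\begin{thm}\label{inj}
Let $Q$ be admissible with $c_Q\neq0$. For the boundary normalization assume that $G\zeta_0$ is infinite, and for the 1-point normalization that $G$ is infinite. Then $\beta^Q$ is injective on $\Omega(G)$, and $D_\phi\beta^Q$ is injective for all $\phi\in\Omega(G)$.
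\end{thm}
\begin{proof}
The assumption says that the pole of every $f_\phi$, $\phi\in\Omega(G)$, has an infinite $G$-orbit. Of two distinct points of $\Omega(G)$ at least one is non-zero, so injectivity follows from Theorem \ref{rigid}.

Suppose $D_\phi\beta^Q(\psi)=0$. Choose the maps $f_{\phi+t\psi}$ with dilatations holomorphic in $t$, and put $f=f_\phi$. A dot denotes the $t$-derivative at $0$. Write $R$ and $a_g$ for the quantities attached to this family as above; they are holomorphic in $t$. Differentiating \eqref{key} gives, at $t=0$,
\begin{equation}\label{dot}
\dot R(z,a_g)+\partial_aR(z,a_g)\,\dot a_g=0\qquad\text{whenever }a_g\neq\infty\;.
\end{equation}
If $\phi=0$, then $R\equiv0$ at $t=0$. So the rational function $\dot R(z,\cdot)$ has infinitely many zeros and vanishes identically. Its top coefficient is $\dot r_{m-2}=\kappa c_Q\psi$, whence $\psi=0$.

Let $\phi\neq0$. For $\phi(z)\neq0$, consider the rational function
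$$V(a)=-\dot R(z,a)/\partial_aR(z,a)\;.$$
By \eqref{dot}, it takes the value $\dot a_g$ at all but finitely many of the points $a_g$. Hence it does not depend on $z$. Comparing the poles of order $m-1$ of numerator and denominator at $a=f(z)$ gives $V(f(z))=\dot f(z)$. Consequently
$$\psi=\dot S_f=(V'''\circ f)(f')^2\;.$$
Since $\psi$ is automorphic, the rational quadratic differential $V'''(a)\,da^2$ is invariant under $\chi_f(G)$.

If $\psi\neq0$, this differential has a pole $a_*\in\cinf$. The orbit of $a_*$ is finite and $G$ is infinite, so $a_*\in f(\partial\D)$. Moreover $a_*$ is a pole of the vector field $V\partial_a$; for $a_*=\infty$, note that $V=O(a^2)$ would imply $V'''=O(a^{-4})$. So $\dot f=V\circ f$ is unbounded on $\D$ in the spherical metric. On the other hand, $f_{\phi+t\psi}\to f$ uniformly as $t\to0$, and the Schwarz lemma in $t$ bounds the spherical length of $\dot f$. This contradiction shows $\psi=0$.
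\end{proof}

A non-elementary group has no finite orbit in $\cinf$, so part (2) of Theorem \ref{main} follows.

\section{Groups of Second Kind}\label{negative}
In this section we work on $\HH$ and scale $Q$ so that $c_Q=1$. We first construct pairs of distinct self-similar schlicht functions with the same value of $Q$. Then we insert small copies of them at an ordinary boundary point of $G$. Such points have been used before to transfer properties of $T(1)$ to groups of second kind, see, e.g., \cite{Sug}.

\subsection{Self-Similar Functions}
Write $z=e^x$ with $x$ in the strip $\Sigma=\{0<\im x<\pi\}$. To a locally injective holomorphic $F$ on $\HH$ we attach $p(x)=1+zF''(z)/F'(z)$. Conversely, $p$ determines $F=F_p$ up to an affine map. The constant $p=\alpha\neq0$ corresponds to $z^\alpha$. The functions $\tau_k=z^k\sigma_{k+1}[F]$ satisfy
\begin{equation}\label{tau}
\tau_2=p'-\tfrac12p^2+\tfrac12\;,\qquad\tau_{k+1}=\tau_k'-kp\,\tau_k\;,
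\end{equation}
where primes denote $x$-derivatives, and
$$z^mQ[F_p]=\cP[p]:=\Pi(\tau_2,\ldots,\tau_m)\;.$$
With $\partial=d/dx$, the linearizations satisfy
\begin{equation}\label{dtau}
d\tau_2=\partial-p\;,\qquad d\tau_{k+1}=(\partial-kp)\,d\tau_k-k\tau_k\;.
\end{equation}
Hence the linearization of $\cP$ at $p$ is an ordinary differential operator of the form
\begin{equation}\label{Lambda}
\Lambda_p=(\partial-(m-1)p)\cdots(\partial-2p)(\partial-p)+(\text{terms of order}\leq m-3)\;.
\end{equation}
For $p=1$ all $\tau_k$ vanish, and so do the additional terms.

For $\ell>0$, let $E^k_\ell$ be the Banach space of $\ell$-periodic holomorphic functions on $\Sigma$ whose derivatives up to order $k$ extend continuously to $\overline\Sigma$. Then $\cP:E^{m-1}_\ell\to E^0_\ell$ is holomorphic. The operator $\partial^{m-1}$ between these spaces has the constants as kernel and the functions of mean zero as range. Terms of lower order are compact by the Arzel\`a--Ascoli theorem. So $\Lambda_p$ is Fredholm of index zero.

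The map $p\mapsto S_{F_p}=z^{-2}\tau_2$ is continuous into $B_2(\HH)$. Hence
$$\cU_\ell:=\Big\{p\in E^{m-1}_\ell:\ S_{F_p}\in T(1),\ \re\int_0^\ell p\,dx>0\Big\}$$
is open. For $p\in\cU_\ell$, the function $F_p$ extends quasiconformally, and
$$F_p(e^\ell z)=e^{\int_0^\ell p\,dx}F_p(z)+\mathrm{const}$$
forces $F_p(\infty)=\infty$. In particular, $p\mapsto S_{F_p}$ is injective on $\cU_\ell$. The constants $\alpha$ with $|\alpha-1|<1$ lie in $\cU_\ell$, since $z^\alpha$ extends quasiconformally by $z\bar z^{\alpha-1}$.

\subsection{Existence of a Critical Point}
\begin{prop}\label{critical}
There are $\ell>0$ and $p\in\cU_\ell$ such that $\Lambda_p:E^{m-1}_\ell\to E^0_\ell$ is not injective.
\end{prop}

For the two series of higher Schwarzians a constant $p$ will do, but for general $Q$ this is not so; see Section \ref{examples}.

\begin{proof}
Assume the contrary. For $p\in E^{m-1}_\ell$, let $\cM(p)$ be the monodromy matrix of the equation $\Lambda_pv=0$ under $x\mapsto x+\ell$. It is holomorphic in $p$, and we call its eigenvalues multipliers. For constant $p=\alpha$, write
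$$\Lambda_\alpha e^{sx}=I(\alpha,s)e^{sx}\;.$$
The multipliers are then the numbers $e^{s\ell}$ with $I(\alpha,s)=0$. By \eqref{tau} and \eqref{dtau}, $I$ is a polynomial of total degree $m-1$, monic in $s$, and
\begin{equation}\label{Ione}
I(1,s)=(s-1)(s-2)\cdots(s-m+1)\;.
\end{equation}

\emph{Step 1. On the component $\cU^0_\ell$ of $\cU_\ell$ containing $1$, all multipliers have modulus greater than one.}

If a multiplier of $p\in\cU_\ell$ were a $k$-th root of unity, then $\Lambda_p$ would have a kernel in $E^{m-1}_{k\ell}$. This is excluded because $p\in\cU_{k\ell}$. So for $|\eta|=1$, the function $\det(\eta-\cM(p))$ is a locally uniform limit of holomorphic functions without zeros on $\cU^0_\ell$. By Hurwitz's theorem on complex lines, its zero set is open as well as closed. It does not contain $p=1$, where the multipliers are $e^\ell,\ldots,e^{(m-1)\ell}$. Thus no multiplier meets the unit circle on $\cU^0_\ell$, and the claim follows by continuity. In particular,
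\begin{equation}\label{stable}
|\alpha-1|<1\;,\quad I(\alpha,s)=0\qquad\Longrightarrow\qquad\re s>0\;.
\end{equation}

\emph{Step 2. A family with constant trace.}

Fix $\ell>0$ and put
$$X(w)=\ell\Big(w+\frac\epsilon{2\pi}\sin2\pi w\Big)\;.$$
For $\epsilon$ in a small complex disc, $X$ has an inverse $\Phi$ near $\overline\Sigma$ which is holomorphic in $\epsilon$ and satisfies $\Phi(x+\ell)=\Phi(x)+1$ and $|\ell\Phi'-1|\leq\frac12$. The function $p_\epsilon=\Phi''/\Phi'\in E^{m-1}_\ell$ has mean zero. For $0<\alpha\leq1$ we may take
$$F'_{\alpha+p_\epsilon}(z)=\alpha z^{\alpha-1}\,\ell\Phi'(\log z)\;.$$
So $F_{\alpha+p_\epsilon}(z)=B(z^\alpha)$, where $|B'-1|\leq\frac12$ on a convex sector. By Lemma \ref{lip}, the connected family $\alpha+p_\epsilon$ lies in $\cU_\ell$, and hence in $\cU^0_\ell$.

Letting $\alpha\to0$, we see that the multipliers of $p_\epsilon$ have modulus at least one. By \eqref{Lambda} and Liouville's formula, their product is $\exp\big(\binom m2\int_0^\ell p_\epsilon\,dx\big)=1$. So they all have modulus one. The complex conjugate of $\tr\cM(p_\epsilon)$ is then $\tr\cM(p_\epsilon)^{-1}$, which is also holomorphic in $\epsilon$. Therefore $\tr\cM(p_\epsilon)$ does not depend on $\epsilon$. The case $\epsilon=0$ also shows that the roots of $I(0,\cdot)$ are of the form $i\omega_1,\ldots,i\omega_{m-1}$ with real $\omega_j$.

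\emph{Step 3. All $\omega_j$ vanish.}

We pass to the coordinate $w=\Phi(x)$. Put $U=\frac12(X')^2-S_X$. For $p=p_\epsilon$, the chain rule for the Schwarzian and \eqref{tau} give $\tau_k=(\Phi')^k\,U^{(k-2)}\circ\Phi$. If $v=\Phi'\cdot y\circ\Phi$, then \eqref{dtau} gives $d\tau_k\,v=(\Phi')^k(N_ky)\circ\Phi$, where
$$N_2y=y'\;,\qquad N_{k+1}y=(N_ky)'-kU^{(k-2)}y\;.$$
By the homogeneity of $\Pi$, the equation $\Lambda_pv=0$ becomes
\begin{equation}\label{wode}
\sum_{k=2}^m\frac{\partial\Pi}{\partial\tau_k}\big(U,U',\ldots,U^{(m-2)}\big)\,N_ky=0\;.
\end{equation}
Its multipliers under $w\mapsto w+1$ are those of $p$, since $\Phi'$ is periodic.

Equation \eqref{wode} is monic of order $m-1$, and its coefficients are polynomials in $U$ and its derivatives in which $\ell$ does not appear. So the trace $\Theta(U)$ of its monodromy is an entire function on the complex Banach space $C^m(\mathbb R/\mathbb Z)$, and it is invariant under translations of $w$. For constants $u\in\C$, consider the entire functions
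$$\Theta_0(u)=\Theta(u)\;,\qquad\Theta_2(u)=\tfrac12\,\partial_\delta^2\,\Theta(u+\delta\cos2\pi w)\big|_{\delta=0}\;.$$
By translation invariance, the differential of $\Theta$ at the constant $u$ is $Y\mapsto\Theta_0'(u)\int_0^1Y\,dw$. For our $X$, direct expansion gives
\begin{align*}
U=\frac{\ell^2}2&+\epsilon(\ell^2+4\pi^2)\cos2\pi w\\
&+\epsilon^2\Big(\big(\tfrac12\ell^2-4\pi^2\big)\cos^22\pi w+6\pi^2\sin^22\pi w\Big)+O(\epsilon^3)\;.
\end{align*}
The coefficient of $\epsilon^2$ has mean $(\ell^2+4\pi^2)/4$. By Step 2, the coefficient of $\epsilon^2$ in $\Theta(U)$ vanishes. After division by $(\ell^2+4\pi^2)/4$ this reads
$$\Theta_0'(\ell^2/2)=-4(\ell^2+4\pi^2)\,\Theta_2(\ell^2/2)\;.$$
We also have $\Theta_0(\ell^2/2)=\sum_je^{i\omega_j\ell}$. Both identities hold for all $\ell>0$, hence for all $\ell\in\C$. Differentiating the second and using the first at $\ell=\pm2\pi i$ gives $\sum_j\omega_je^{\mp2\pi\omega_j}=0$. So $\sum_j\omega_j\sinh(2\pi\omega_j)=0$, and every $\omega_j$ is zero.

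\emph{Step 4. The polynomial $I$ is homogeneous.}

By Step 3, all roots of $I(\alpha,\cdot)$ tend to $0$ with $\alpha$. Suppose one of them has a Puiseux expansion with leading term $c\alpha^r$, where $c\neq0$ and $r\in(0,1)$ is rational. All determinations of this expansion are roots. Letting $\alpha\to0$ along rays, \eqref{stable} gives
$$\re\big(c\,e^{ir(\vartheta+2\pi n)}\big)\geq0\qquad\text{for }|\vartheta|<\pi/2,\ n\in\mathbb Z\;.$$
The sum of these numbers over a period in $n$ is zero, so they all vanish. This is impossible on an interval of $\vartheta$. Thus all roots are $O(|\alpha|)$. The coefficient of $s^{m-1-j}$ in $I$ is then $O(|\alpha|^j)$, and it has degree at most $j$ in $\alpha$. So $I$ is homogeneous, and by \eqref{Ione}
\begin{equation}\label{Ihom}
I(\alpha,s)=(s-\alpha)(s-2\alpha)\cdots(s-(m-1)\alpha)\;.
\end{equation}

\emph{Step 5. This contradicts covariance.}

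Let $q(\alpha)=\cP[\alpha]$, so that $Q[z^\alpha]=q(\alpha)z^{-m}$. By \eqref{cov}, up to $O(\delta^2)$ we have
\begin{align*}
F&=(z+\delta)^\alpha:& p&=\alpha-\delta(\alpha-1)e^{-x},&\cP[p]&=q(\alpha)(1-m\delta e^{-x})\;,\\
F&=\Big(\frac z{1+\delta z}\Big)^\alpha:& p&=\alpha-\delta(\alpha+1)e^{x},&\cP[p]&=q(\alpha)(1-m\delta e^{x})\;.
\end{align*}
Hence
$$(\alpha-1)\,I(\alpha,-1)=m\,q(\alpha)=(\alpha+1)\,I(\alpha,1)\;.$$
Put $\alpha=\frac12$ and use \eqref{Ihom}. The right side vanishes because $m\geq3$, but the left side does not.
\end{proof}

\begin{cor}\label{fold}
There are $\ell>0$ and quasiconformal homeomorphisms $F_t$ of $\cinf$, $t\in[-1,1]$, which are conformal in $\HH$, fix $\infty$ and have the following properties. Their dilatations $\mu_t$ depend continuously on $t$ in $L^\infty(\HH^c)$, the differentials $S_{F_t}$ are invariant under $z\mapsto e^\ell z$, and
$$Q[F_t]=Q[F_{-t}]\;,\qquad S_{F_t}\neq S_{F_{-t}}\quad\text{for }t\neq0\;.$$
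\end{cor}
\begin{proof}
Let $p_*\in\cU_\ell$ be given by Proposition \ref{critical}. Let $K$ be the kernel of $\Lambda_{p_*}$ and $C$ a complement of its range, so $\dim K=\dim C\geq1$. By the implicit function theorem, $N=\cP^{-1}(\cP[p_*]+C)$ is near $p_*$ a complex manifold with tangent space $K$. The map $\cP:N\to\cP[p_*]+C$ has zero differential at $p_*$. An injective holomorphic map between manifolds of the same finite dimension has non-vanishing Jacobian. So $(p_*,p_*)$ lies in the closure of the semianalytic set
$$\{(p,\tilde p)\in N\times N:\ \cP[p]=\cP[\tilde p],\ p\neq\tilde p\}\;.$$
The curve selection lemma gives an arc $(p(t),p(-t))$, $0<t\leq1$, in this set which tends to $(p_*,p_*)$ as $t\to0$. Put $p(0)=p_*$. After shortening the arc, $p(t)\in\cU_\ell$ for all $t$, and a local section from (F1) provides the extensions $F_t$ of $F_{p(t)}$.
\end{proof}

\subsection{Discontinuity of the Inverse}
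For an admissible operator $W$ of weight $n$, write
$$e_W(F,H;z)=\lambda(z)^{-n}\,\big|W[F](z)-W[H](z)\big|\;.$$
Then $e_W(F\circ g,H\circ g;z)=e_W(F,H;gz)$ for $g\in\mathrm{PSL}(2,\mathbb R)$. We will take $W=Q$ and $W=S$.

\begin{lemma}\label{stab}
Let $f_k,h_k$ be $K$-quasiconformal homeomorphisms of $\cinf$ which are conformal and finite in $\HH$. Suppose that the difference of their dilatations tends to zero a.e., and that the spherical distance between their poles tends to zero. Then $e_W(f_k,h_k;i)\to0$.
\end{lemma}
\begin{proof}
After affine postcompositions, all maps fix $i$ and $2i$. By (F2), any subsequence has a further one along which $f_k\to f$ and $h_k\to h$ uniformly. The limits have the same pole, which lies outside $\HH$. By uniform absolute continuity, the dilatation of $h_k\circ f_k^{-1}$ tends to zero in measure. So $h\circ f^{-1}$ is a M\"obius transformation fixing $i$, $2i$ and $\infty$. Hence $f=h$, and the claim follows from the convergence of the derivatives at $i$.
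\end{proof}

\begin{thm}\label{second}
Let $G$ be of second kind. There is $\phi\in\Omega(G)$ such that every neighbourhood of $\phi$ contains a sequence $\phi_k$ with
$$\inf_k\|\phi_k-\phi\|_{B_2}>0\qquad\text{and}\qquad\|\beta^Q(\phi_k)-\beta^Q(\phi)\|_{B_m}\to0\;.$$
\end{thm}
\begin{proof}
Identify $\D$ with $\HH$ so that $\zeta_0=\infty$ and $0$ is an ordinary point of $G$ outside the orbit of $\infty$. After a dilation, the disc $\{|z|<1\}$ has pairwise disjoint $G$-translates and does not meet this orbit.

Choose a sequence $(\delta_k)_{k\geq0}$ in $\{1,\frac12,\frac13,\ldots\}$ that takes each value infinitely often. Let $J_k=[-(k+1)^2,-k^2]$. Define $\theta:(-\infty,0]\to[0,1]$ to be $0$ at the ends of each $J_k$, equal to $\delta_k$ at its midpoint, and linear in between. Let $\theta_k$ equal $-\theta$ on $J_k$ and $\theta$ elsewhere. For $0<|z|<1$ put
$$t(z)=\theta(\lfloor\log|z|\rfloor)\;,\qquad t_k(z)=\theta_k(\lfloor\log|z|\rfloor)\;.$$
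The slopes of $\theta$ and of all $\theta_k$ on $J_j$ have modulus at most $2/(2j+1)$. Hence
\begin{equation}\label{slow}
t(z_k)-t(z_k')\to0\;,\qquad t_k(z_k)-t_k(z_k')\to0
\end{equation}
whenever $z_k\to0$ and $\log|z_k/z_k'|$ is bounded.

Let $F_t,\mu_t$ be as in Corollary \ref{fold}, and let $0<\rho<1$. On $\HH^c\cap\{|z|<\rho\}$ set
$$\nu(z)=\mu_{t(z)}(z)\;,\qquad\nu_k(z)=\mu_{t_k(z)}(z)\;.$$
Extend these to $G$-invariant Beltrami coefficients vanishing off the translates of this half-disc. Their norms are uniformly less than one. Let $f,h_k\in\cF(G)$ be the normalized solutions for $\nu,\nu_k$, with poles $\xi,\xi_k$. Put $\phi=S_f$ and $\phi_k=S_{h_k}$. Note that $\nu_k=\nu$ outside $GV_k$, where $V_k=\{|z|<e^{-k^2}\}$.

For the boundary normalization, $\xi_k=\xi=\infty$. For the 1-point normalization, observe that $\nu\to0$ a.e.\ as $\rho\to0$. By (F2) we can fix $\rho$ so small that $\xi\in\HH^c$. Then $\xi_k\to\xi$, because $\nu_k\to\nu$ a.e. In both cases, after discarding finitely many $k$, the points $\phi,\phi_k$ lie in $\Omega(G)$, and the orbits $G\xi$, $G\xi_k$ avoid a fixed neighbourhood of $0$.

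We claim the following for $W\in\{Q,S\}$, along any subsequence of indices $k$.
\begin{itemize}
\item[(a)] If the hyperbolic distance from $z_k\in\HH$ to $\HH\cap GV_k$ tends to infinity, then $e_W(f,h_k;z_k)\to0$.
\item[(b)] If $z_k\in\HH$, $z_k\to0$ and $g_k\in G$, then
$$e_W(f,h_k;g_kz_k)=e_W\big(F_{t(z_k)},F_{t_k(z_k)};z_k\big)+o(1)\;.$$
\end{itemize}
Let $A_k$ be the real affine map with $A_k(i)=z_k$. In case (a), the dilatations of $f\circ A_k$ and $h_k\circ A_k$ eventually agree on any compact subset of $\HH^c$, since $GV_k$ is symmetric about the real axis. Their poles either both equal $\infty$, or lie in $\HH^c$ at a hyperbolic distance tending to zero. So Lemma \ref{stab} applies.

In case (b), the dilatation of $f\circ g_k\circ A_k$ is $\nu\circ A_k$. For fixed $z\in\HH^c$, the hyperbolic distance from $A_kz$ to $\bar z_k$ is constant, so $\log|A_kz/z_k|$ is bounded. By \eqref{slow} and the continuity of $t\mapsto\mu_t$,
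$$\nu\circ A_k-\mu_{t(z_k)}\circ A_k\to0\qquad\text{a.e.}$$
The pole $A_k^{-1}g_k^{-1}\xi$ tends to $\infty$, because $g_k^{-1}\xi$ stays away from $0$ while $z_k\to0$. Lemma \ref{stab} gives $e_W(f\circ g_k,F_{t(z_k)};z_k)\to0$. In the same way $e_W(h_k\circ g_k,F_{t_k(z_k)};z_k)\to0$, and (b) follows.

Now fix $\delta\in\{1,\frac12,\ldots\}$ and restrict to those $k$ with $\delta_k=\delta$. Any sequence of points of $\HH$ has a subsequence which is as in (a), or is of the form $g_kz_k$ with $z_k$ at bounded hyperbolic distance from $\HH\cap V_k$. In the latter case $z_k\to0$. Apply this to points where $e_W(f,h_k;\cdot)$ is within $1/k$ of its supremum. Since $t_k=\pm t$, with $0\leq t\leq\delta$ wherever the two differ, we obtain
$$\limsup_k\|W[h_k]-W[f]\|\leq\sup_{0\leq s\leq\delta}\|W[F_s]-W[F_{-s}]\|\;.$$
For $W=Q$ the right side is zero, so $\beta^Q(\phi_k)\to\beta^Q(\phi)$. For $W=S$ it tends to zero with $\delta$. So for small $\delta$, the $\phi_k$ eventually lie in a given neighbourhood of $\phi$.

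Finally, pick $z_*\in\HH$ with $e_S(F_\delta,F_{-\delta};z_*)>0$. Choose $z_k\in e^{\ell\mathbb Z}z_*$ with $\log|z_k|$ within distance $\ell$ of the midpoint of $J_k$. Then $t(z_k)\to\delta$ and $t_k(z_k)\to-\delta$. By (b) and the invariance of the $S_{F_t}$,
$$\liminf_k\|\phi_k-\phi\|_{B_2}\geq e_S(F_\delta,F_{-\delta};z_*)>0\;.$$
Discarding finitely many terms gives the required sequence.
\end{proof}

Thus $\beta^Q$ is not a homeomorphism onto its image on any neighbourhood of $\phi$. If $D_\phi\beta^Q$ were bounded below, we would have $\|\beta^Q(\psi)-\beta^Q(\phi)\|\geq c\|\psi-\phi\|$ near $\phi$ for some $c>0$, which the theorem excludes. This proves part (3) and completes the proof of Theorem \ref{main}.

\section{Examples, Remarks and Questions}
\subsection{Explicit Operators}\label{examples}
Buss also considered the combinations $a\sigma^A_n+b\sigma^B_n$ with $n\geq4$. By Theorem \ref{main}, these embed a non-trivial Teichm\"uller space of a group of first kind precisely when $a+(n-2)b\neq0$.

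For the two series themselves, Proposition \ref{critical} is elementary, because $\Lambda_\alpha1=q'(\alpha)$. For $\sigma^A_{m+1}$, the recursion \eqref{tau} gives
$$q(\alpha)=\tfrac12(m-1)!\,(-\alpha)^{m-2}(1-\alpha^2)\;,$$
with a critical point at $\alpha=\sqrt{(m-2)/m}$. For $\sigma^B_{m+1}$ we have $q=-2\gamma(\gamma-1)\cdots(\gamma-m+1)$ with $\gamma=\frac12(m-1)(1-\alpha)$, and Rolle's theorem gives a critical point in $(0,1)$. In contrast, for $Q=\sigma_5+12\sigma_3^2$ one finds
$$I(\alpha,s)=s^3+11s-6\alpha(s^2+1)\;,$$
which has no purely imaginary root when $\re\alpha>0$. Here no power map is a critical point, which is why the proof uses non-constant $p$.

\subsection{The 1-Point Normalization}
Theorems \ref{left} and \ref{rigid} allow poles in $\D$. So for non-elementary $G$ and $c_Q\neq0$, the map of \cite{Buss}, regarded as a map into meromorphic functions, is injective on all of $T(G)$.

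In Theorem \ref{inj}, `infinite' cannot be weakened to `non-trivial', as is done at the origin in \cite[Sect.~4.2]{Buss}. Indeed, for this normalization $D_0\beta^Q(\psi)=c_Q\psi^{(m-2)}$, and for $G=\{z\mapsto\pm z\}$ the constant $1\in B_2(\D,G)$ lies in the kernel.

\subsection{Open Questions}
The constant in Theorem \ref{main}(1) is uniform over all groups of first kind, but we do not claim that it is sharp.
\begin{ex}
What is the best constant for $\sigma^A_n$ and for $\sigma^B_n$?
\end{ex}
If $c_Q=0$, the differential at the origin vanishes, but this does not rule out injectivity.
\begin{ex}
For which admissible $Q$ with $c_Q=0$ is $\beta^Q$ injective for every group of first kind?
\end{ex}

\end{document}
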